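\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{coniclemma}[theorem]{Conic lemma}

\def\proofend{\hbox to 1em{\hss}\hfill $\blacksquare$\bigskip}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A rotating conic and the $\hat A$-genus of $\pi_2$-finite $S^1$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
This note gives a short proof of a theorem of Amann and Dessai \cite{AD,AD2}: in every dimension $4k\geq 8$ there is a closed simply connected manifold with finite second homotopy group, an effective circle action and non-zero $\hat A$-genus. We first recall where the question comes from and how it has been answered so far.

By a theorem of Atiyah and Hirzebruch \cite{AH}, a closed connected spin manifold with a non-trivial smooth $S^1$-action has $\hat A=0$. Herrera and Herrera \cite{HH} stated that the spin condition could be replaced by the finiteness of $\pi_2$. Their aim was the $12$-dimensional case of the LeBrun--Salamon conjecture, according to which positive quaternionic K\"ahler manifolds are symmetric spaces. The theorem of Amann and Dessai shows that this replacement is impossible. (The conjecture was later proved in dimensions $12$ and $16$ by other methods \cite{BWW}, and proofs in all dimensions have recently been announced, see for instance \cite{O,HLW}.)

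The idea of \cite{AD} is to start from a linear action on $\C P^{2k}$ and to kill twice the generator of $\pi_2$ by equivariant surgery. The difficulty is to find a sphere whose normal bundle is trivial \emph{equivariantly}. Wiemeler observed that the surgery lemma of \cite{AD}, which uses spheres in the fixed point set, needs further hypotheses. The corrected proof \cite{AD2} has two cases. For $k>2$ a sphere is embedded in a fixed $\C P^{2k-2}$, and the two isotypical parts of its normal bundle are shown to be trivial. For $k=2$ an Euler class prevents this, and a construction of Wiemeler \cite{W}, valid for all $k\geq 2$, is used instead. There one removes the non-principal orbits, embeds and frames a sphere in the orbit space, lifts the surgery to $S^1\times S^2$, and recovers the homotopy groups from the exact sequences of the old and the new circle bundle.

We keep the idea of \cite{AD}, but use a sphere which the circle \emph{rotates}. For a suitable linear action a plane conic is the regular zero set of an explicit equivariant map to a representation, so it comes with an equivariant framing. One ordinary surgery then gives the example for every $k\geq 2$. The argument needs no distinction of cases, no orbit space, and no classification of vector bundles over $S^2$.

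\bigskip
Let $k\geq 2$. Write the quaternions as $\HH=\C\oplus\C j$, so that $j\mu=\bar\mu j$ for $\mu\in\C$. We regard $\C P^{2k}$ as the space of complex lines in $\C\oplus\HH^k$, with scalars acting from the left, and let $\lambda\in S^1\subset\C$ act by
$$\lambda\cdot[z:q_1:\ldots:q_k]=[z:q_1\lambda:\ldots:q_k\lambda].$$
Put $q_1=a+bj$ and $\delta=z^2-ab$, and consider the conic
$$C=\{\delta=0,\ q_2=\ldots=q_k=0\}.$$
The action takes $(a,b)$ to $(\lambda a,\bar\lambda b)$, so it preserves $\delta$ and $C$. Under the diffeomorphism $\C P^1\to C$, $[s:t]\mapsto[st:s^2+t^2j:0:\ldots:0]$, it becomes $[s:t]\mapsto[\lambda s:t]$. We may therefore identify $C$ with the unit sphere $S^2\subset\R^3$, rotating about an axis.

\begin{coniclemma}
Let $S^1$ act on $V=\im\HH\oplus\im\HH\oplus\HH^{k-2}$ by $v\mapsto\bar\lambda v\lambda$ in each summand. Then the normal bundle of $C$ in $\C P^{2k}$ is equivariantly isomorphic to $C\times V$.
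\end{coniclemma}

\noindent{\bf Proof:} The conic lies in the invariant open set $U=\{q_1\neq 0\}$. Represent the points of $U$ by vectors with $|q_1|=1$, put $h_m=\bar q_1q_m$, and define $F:U\to V$ by
$$F=\Bigl(\bar q_1\bigl((\re h_2)\,i+\delta j\bigr)q_1,\ \ \im h_2,\ \ h_3,\ \ldots,\ h_k\Bigr).$$
If the representative is multiplied by a unit complex number $\mu$, the $h_m$ do not change. Neither does the first entry, because $\bar\mu i\mu=i$ and $\bar\mu(\mu^2\delta j)\mu=\delta j$. So $F$ is well defined and smooth. Replacing every $q_m$ by $q_m\lambda$ replaces $h_m$ by $\bar\lambda h_m\lambda$ and preserves $\re h_2$ and $\delta$. So $F$ is equivariant.

For fixed $q_1$ the formula for $F$ is a real linear isomorphism $\C\oplus\HH^{k-1}\to V$ applied to $(\delta,q_2,\ldots,q_k)$. Hence, in the affine chart $a=1$, we have $F=L\cdot G$, where $G=(z^2-b,q_2,\ldots,q_k)$ is a submersion with zero set $C$ and $L$ is a smooth family of real linear isomorphisms (which includes the rescaling to $|q_1|=1$). Along $C$ the derivative $dF=L\cdot dG$ is thus onto, with kernel $TC$. The same holds in the chart $b=1$, and the two charts cover $U$. Therefore $dF$ induces the required isomorphism.\proofend

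\begin{corollary}[Amann--Dessai]
In each dimension $4k\geq 8$ there is a closed simply connected smooth manifold $M$ on which $S^1$ acts smoothly and effectively, such that $\pi_2(M)\cong\Z/2\Z$ and $\hat A(M)\neq 0$.
\end{corollary}

\noindent{\bf Proof:} A closed invariant submanifold has an invariant neighborhood equivariantly diffeomorphic to its normal bundle (\cite{B}, Chapter VI, Theorem 2.2). By the lemma we obtain an equivariant open embedding $S^2\times V\subset\C P^{2k}$ with $S^2\times\{0\}=C$. Let $D(V)$ and $S(V)$ be the unit disk and the unit sphere of $V$, and set
$$X=\C P^{2k}\setminus\bigl(S^2\times\operatorname{int}D(V)\bigr),\qquad M=X\cup_{S^2\times S(V)}\bigl(D^3\times S(V)\bigr).$$
The circle acts linearly on both factors of $D^3\times S(V)$. Near the seam we glue by the equivariant diffeomorphism $(x,rv)\mapsto(rx,v)$, where $x\in S^2$, $v\in S(V)$ and $r$ is close to $1$. This makes $M$ a closed smooth $S^1$-manifold. The action is effective, since it is free at all points of $X$ with $z\neq 0$ and $q_1\neq 0$.

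The space $X$ is a deformation retract of $\C P^{2k}\setminus C$, and $C$ has codimension $4k-2\geq 6$. By general position $X$ is simply connected and $\pi_2(X)\to\pi_2(\C P^{2k})\cong\Z$ is an isomorphism. As $S(V)$ is the union of a point $v$ and a $(4k-3)$-cell, $M$ arises from $X$ by attaching a $3$-cell along $S^2\times\{v\}$ and then a $4k$-cell. In $\C P^{2k}$ the sphere $S^2\times\{v\}$ is homotopic to the conic, which has degree $2$. Hence $M$ is simply connected and $\pi_2(M)\cong\Z/2\Z$.

Finally, attaching the handle $D^3\times D(V)$ to $\C P^{2k}\times[0,1]$ gives an oriented bordism from $\C P^{2k}$ to $M$. The two manifolds therefore have the same Pontryagin numbers, and the usual substitution $u=2\sinh(x/2)$ yields
\begin{align*}
\hat A(M)=\hat A(\C P^{2k})&=\operatorname*{Res}_{x=0}\frac{dx}{(2\sinh(x/2))^{2k+1}}\\
&=\operatorname*{Res}_{u=0}\frac{du}{u^{2k+1}\sqrt{1+u^2/4}}=\frac{(-1)^k}{16^k}\binom{2k}{k}\neq 0.
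\end{align*}
\proofend

The map $F$ is assembled from two classical pieces. The $h_m$ are the affine coordinates of the twistor projection $\C P^{2k-1}\to\HH P^{k-1}$. They trivialize pairs of normal line bundles coming from opposite weights, and such a pairing is also used in \cite{AD2}. The first entry of $F$ is the standard trivialization of $TS^2\oplus\R$, pulled back along the two-fold branched covering $C\to S^2$ given by $\bar q_1iq_1$. It needs one extra normal direction on which the circle acts trivially, and $\re h_2$ supplies it as soon as $k\geq 2$. For $k=1$ there is no example: a closed simply connected $4$-manifold with finite $\pi_2$ has $b_2=0$, so $\hat A=-\operatorname{sign}/8=0$.

The same formula gives more symmetry. Let $S^1$ act on $q_1$ and $q_2$ only, and let $Sp(k-2)$ act on the row $(q_3,\ldots,q_k)$ from the right. Then $F$ is equivariant for the product group, where $(\lambda,A)$ acts on the summand $\HH^{k-2}$ of $V$ by $h\mapsto\bar\lambda hA$. The surgery above therefore produces an example with an effective action of $S^1\times Sp(k-2)$.

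\end{document}
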